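\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\S}{\EuScript{S}}
\newcommand{\K}{\EuScript{K}}
\renewcommand{\u}{\mathbf{u}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal zero-free sectors]{Optimal zero-free sectors for spanning
subgraphs with degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner found a zero-free sector for the generating function of
degree-weighted spanning subgraphs, provided that a polynomial attached to
each vertex has no zeros in a sector of half-angle $\beta>\pi/2$. We extend
his theorem to all logarithmically concave degree weights. For
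$(f,g)$--factors, every $\beta>0$ gives a zero-free sector of half-angle
$c\beta$, which is optimal up to the absolute constant $c$. In particular,
the optimal angle for $b$--matchings and $b$--edge covers has order
$b^{-1/2}$, with no restriction on the degrees of the graph. For
logarithmically concave weights on the degrees $0,1,2$ we find the optimal
angle exactly. For Ruelle's unbranched subgraphs it is $114.13\ldots$
degrees.
\end{abstract}
\maketitle

\section{Introduction.}

Let $G=(V,E)$ be a finite graph, with loops and parallel edges allowed.
Give each edge $e$ a weight $\lambda_e>0$. Give each vertex $v$ an integer
$D(v)\geq\deg(G,v)$ and nonnegative \emph{fugacities}
$\u^{(v)}=(u^{(v)}_0,\ldots,u^{(v)}_{D(v)})$, not all zero. We study
$$F(\z):=\sum_{H\subseteq E}\ \prod_{e\in H}\lambda_e
\prod_{v\in V}u^{(v)}_{\deg(H,v)}z_v^{\deg(H,v)}$$
and its specialization $N(t):=F(t^{1/2},\ldots,t^{1/2})$, which counts
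spanning subgraphs by their number of edges. If each $\u^{(v)}$ is the
indicator of an interval $[f(v),g(v)]$, the sum is over the
\emph{$(f,g)$--factors} of $G$. The intervals $[0,b]$ and $[b,D(v)]$ give
the \emph{$b$--matchings} and the \emph{$b$--edge covers}.

Write $\S[\theta]:=\{z\neq0:\ |\arg z|<\theta\}$. A polynomial is
\emph{$\S[\theta]$--nonvanishing} if it is identically zero or has no zero
with all coordinates in $\S[\theta]$. If $F$ is $\S[\theta]$--nonvanishing
with $\theta\leq\pi/2$, then $N$ is $\S[2\theta]$--nonvanishing. The
\emph{key} of $v$ is
$$\Gamma_v(y):=\sum_{j=0}^{D(v)}\binom{D(v)}{j}u^{(v)}_jy^j.$$
Our starting point is Theorem 17(a) of Wagner \cite{W1}, which contains the
Heilmann--Lieb Theorem \cite{HL}. The edge weights were added in \cite{W2}.

\begin{THM}[Wagner]\label{wagner}
Let $0\leq\alpha<\pi/2$. If every key is $\S[\pi-\alpha]$--nonvanishing,
then $F$ is $\S[\pi/2-\alpha]$--nonvanishing.
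\end{THM}

This says nothing once a key has a zero in the open right half-plane, which
already happens for $5$--matchings in graphs of large degree. Later work in
the same line, such as \cite{GLLZ,LPRS}, also rests on half-plane
conditions. Bencs, Csikv\'ari and Regts \cite{BCR} confine the zeros for
edge covers to a cardioid, whose complement contains no sector
$\S[\theta]$. Shao and Shi \cite{SS} treat graphs of bounded degree and a
finite family of logarithmically concave fugacities with $u_0>0$. They
obtain a zero-free neighbourhood of the nonnegative edge weights. It
depends on the degree bound, but unlike our regions it allows independent
complex weights on the edges.

Call $(u_0,\ldots,u_D)$ \emph{log-concave} if its support is an interval
$[f,g]$ and $u_j^2\geq u_{j-1}u_{j+1}$ for $0<j<D$. An index $j$ at which
this inequality is strict is a \emph{bend}. The \emph{width} of the
sequence is $k:=g-f$. Its \emph{depth} $b$ is the largest value of
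$\min\{j,D-j\}$ at a bend, or $0$ if there is no bend. Its \emph{size} is
$$\max\bigl\{1,\min\{k,\sqrt b\}\bigr\}.$$

\begin{THM}\label{range}
There is an absolute constant $c>0$ with the following properties.\\
\textup{(a)} If every $\u^{(v)}$ is log-concave of size at most $s$, then
$F$ is $\S[c/s]$--nonvanishing.\\
\textup{(b)} Let $0<\beta\leq\pi$. If every $\u^{(v)}$ is the indicator of
an interval and every key is $\S[\beta]$--nonvanishing, then $F$ is
$\S[c\beta]$--nonvanishing.
\end{THM}

For $(f,g)$--factors, part (b) carries Theorem \ref{wagner} over to the
whole range $\alpha<\pi$. It is optimal up to the value of $c$ for every
interval and every degree, because an unweighted star with centre $v$ and
$D(v)$ unconstrained leaves has $N=\Gamma_v$. Part (a) gives the angle
$c/\sqrt b$ for $b$--matchings and $b$--edge covers in all graphs, and the
angle $c/\sqrt\Delta$ for arbitrary log-concave fugacities in graphs of
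maximum degree $\Delta$. These orders are best possible, by Lemma
\ref{keyzero}. Part (b) fails for general log-concave fugacities whenever
$\beta<\pi/2$ (Proposition \ref{counter}).

Next we determine the exact angle in the setting of Ruelle's theorems
\cite{Ru}. Let $3\leq\Delta\leq\infty$ and $\kappa:=1/(\Delta-1)$, and
suppose that
\begin{equation}\label{quad}
0<u_0u_2\leq u_1^2<\frac{2u_0u_2}{1+\kappa},\qquad u_j=0\quad(j\geq3).
\end{equation}
(For larger $u_1$, Theorem \ref{wagner} gives real zeros.) Define
$\alpha\in(0,\pi/2)$ by $\cos^2\alpha=(1+\kappa)u_1^2/(2u_0u_2)$. For
finite $D=\Delta$, the zeros of the key have arguments $\pm(\pi-\alpha)$.
Put
\begin{gather*}
Q(y):=u_0+u_1y+\tfrac12(1-\kappa)u_2y^2,\qquad
L(y):=\frac{u_1+u_2y}{Q(y)},\\
M(\gamma):=\sup_{\arg y=\gamma}\arg\bigl(yL(y)\bigr),\qquad
\Theta:=\sup_{0<\gamma<\pi-\alpha}\bigl(2\gamma-M(\gamma)\bigr).
\end{gather*}

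\begin{THM}\label{exact}
If $G$ has maximum degree at most $\Delta$ and every vertex has the
fugacities \eqref{quad}, then $F$ is $\S[\Theta/2]$--nonvanishing and $N$
is $\S[\Theta]$--nonvanishing. No larger angle is valid for all
edge-weighted trees of maximum degree at most $\Delta$. If $\Delta=\infty$,
no larger angle is valid even for unweighted trees.
\end{THM}

For the $(0,2)$--factors, or \emph{unbranched subgraphs}, the
degree-independent sector given by \cite{Ru} and \cite{W1} is the right
half-plane.

\begin{CORO}\label{ruelle}
Let $y_*$ be the zero of $2y^3+5y^2+4y+2$ in the upper half-plane. The
largest $\Theta$ such that the polynomial counting unbranched subgraphs is
$\S[\Theta]$--nonvanishing for every graph is
$$\arg\bigl(-y_*^2(1+y_*)\bigr)=114.13\ldots^\circ.$$
\end{CORO}

All the nonvanishing assertions above, including Theorem \ref{wagner},
follow from Theorem \ref{main}, in which vertices of different kinds may be
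mixed. We replace Wagner's half-plane by a sector $|\arg z|\leq\psi$, and
show that changing the state of one half-edge rotates a partition function
by at most $\psi$.

Three ideas are borrowed. Symmetrizing by one transposition at a time comes
from the proof of the Grace--Szeg\H{o}--Walsh Theorem by Borcea and
Br\"and\'en \cite{BB}. Our comparison of a fugacity sequence with its
shift, one edge at a time, is a complex analogue of the coupling of Chen
and Gu \cite{CG}; Chen, Chen and Zhang \cite{CCZ} observed that this
coupling moves the degree vector by at most two. Finally, Schwarz's Lemma
is used to pass from sectors to bounds on influences in \cite{AASV}.

\section{Preliminaries.}

This section contains the analysis needed at a single vertex. Let
$\K[\theta]$ be the closure of $\S[\theta]$. We fix $0<\psi<\pi/2$ and
write $\K:=\K[\psi]$, a convex cone containing $0$. Besides Hurwitz's
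Theorem on limits of nonvanishing functions, we use three classical facts.

\begin{PROP}\label{classic}
\textup{(a) (Schwarz--Pick.)} If $\Phi$ is holomorphic for
$|\Im\zeta|<\theta$ and $|\Im\Phi|\leq a\theta$ there, then
$|\Phi'|\leq a$ on the real axis.\\
\textup{(b) (Three lines.)} If $\chi$ is bounded and harmonic in a sector,
then $\sup_{\arg y=\gamma}\chi(y)$ is a convex function of $\gamma$.\\
\textup{(c) (Bochner.)} If $U\subseteq\mathbb R^n$ is open and connected,
then every function holomorphic on $\mathbb R^n+iU$ extends
holomorphically to $\mathbb R^n+i\operatorname{conv}(U)$.
\end{PROP}
For (c), see Theorem 2.5.10 of \cite{Ho}.

\begin{LMA}\label{binary}
Let $a_0,a_1,a_2$ be positive, or let $(a_0,a_1,a_2)=(1,\rho z,z^2)$ with
$0<\rho\leq1$, $0\neq z\in\K$ and $\sin|\arg z|\leq\rho\sin\psi$. Then
\begin{equation}\label{cone}
(a_1p+a_2q)\overline{(a_0p+a_1q)}\in\K\quad\text{whenever }q\bar p\in\K.
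\end{equation}
\end{LMA}
\begin{proof}
In the first case, expand the product. In the second we may rescale so that
$z=e^{i\varphi}$. Write $q\bar p=re^{i\chi}$ with $|\chi|\leq\psi$. The
product equals $\rho z(|p|-|q|)^2+rw^2$, where
$w=ze^{i\chi/2}+\rho e^{-i\chi/2}$. It suffices to show that
$w\in\K[\psi/2]$. Since $w$ is real-linear in $e^{i\chi/2}$, we need only
check $\chi=\pm\psi$, and by conjugation only $\chi=\psi$. There
$\Im(e^{-i\psi/2}w)=\sin\varphi-\rho\sin\psi\leq0$ and
$\Im(e^{i\psi/2}w)=\sin(\varphi+\psi)\geq0$.
\end{proof}

The next lemma will take the place of the Grace--Szeg\H{o}--Walsh Theorem.

\begin{LMA}\label{switch}
Let $a,b,a_1,a_2,b_1,b_2$ be complex numbers such that $b_1\bar a_2$ and
$b_2\bar a_1$ lie in $\K$, and $(b_j+tb)\overline{(a+ta_j)}\in\K$ for
$j=1,2$ and all $t>0$. Then
$$\Bigl(b+\frac{b_1+b_2}2\Bigr)
\overline{\Bigl(a+\frac{a_1+a_2}2\Bigr)}\in\K.$$
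\end{LMA}
\begin{proof}
The cone $\K$ is an intersection of two half-planes. By rotating
$b,b_1,b_2$, it suffices to prove the statement with the closed upper
half-plane in place of $\K$. Put
$$k=\Im(b\bar a),\quad X_j=\Im(b\bar a_j),\quad Y_j=\Im(b_j\bar a),\quad
n_{jl}=\Im(b_j\bar a_l).$$
The hypotheses say that $X_j,Y_j,n_{12},n_{21}\geq0$ and
$k+n_{jj}\geq-2r_j$, where $r_j=\sqrt{X_jY_j}$. Let $X,Y,n$ be the averages
of the $X_j$, the $Y_j$ and the four $n_{jl}$. Then
$r:=\sqrt{XY}\geq(r_1+r_2)/2$. We want $X+Y+k+n\geq0$, so it is enough to
prove $k+n\geq-2r$.

We have $k+n\geq k+(n_{11}+n_{22})/4\geq k/2-r$, which settles the case
$k\geq-2r$. Otherwise scale so that $k=-1$, whence $r<1/2$. The identity
$$w_{jl}:=Y_jX_l-kn_{jl}=\Im(b_j\bar b)\,\Im(a\bar a_l)$$
shows that $w_{12}w_{21}=w_{11}w_{22}$. Also $w_{12},w_{21}\geq0$ and
$w_{jj}\geq(1-r_j)^2$. Therefore
$$n+r^2=\tfrac14\sum_{j,l}w_{jl}
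\geq\tfrac14\bigl(\sqrt{w_{11}}+\sqrt{w_{22}}\bigr)^2\geq(1-r)^2,$$
which is the required inequality.
\end{proof}

Given fugacities $u_0,\ldots,u_{d+1}$ and complex numbers $T_0,\ldots,T_d$,
put
\begin{equation}\label{ABR}
A(z):=\sum_{j=0}^du_jT_jz^j,\quad B(z):=\sum_{j=0}^du_{j+1}T_jz^j,\quad
R(z):=\frac{zB(z)}{A(z)}.
\end{equation}
The next two lemmas give conditions under which $R(z)\in\K$. For a
polynomial $P$, let $m_P(z):=zP'(z)/P(z)$, and let $P^+$ be obtained by
replacing each coefficient by its modulus.

\begin{LMA}\label{analytic}
There is an absolute constant $0<c_0<1/10$ with the following property.
Let $(u_0,\ldots,u_{d+1})$ be log-concave of size at most $s$, and let
$\psi\leq c_0/s$. Suppose that $T_j=|T_j|e^{i\phi_j}$ with
$|\phi_{j+1}-\phi_j|\leq\psi$, and define $\eta$ by $e^{-\eta}=\cos2\psi$.
Assume that for all $z\in\S[\psi/2]$ and $P\in\{A,B\}$:\\
\textup{(i)} $P(z)\neq0$, and both $m_P(z)$ and $d-m_P(z)$ lie in
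$\K[2\psi]$;\\
\textup{(ii)} $|P(z)|\geq P^+(e^{-\eta}|z|)$ and
$|P(z)|\geq e^{-d\eta}P^+(e^{\eta}|z|)$;\\
\textup{(iii)} $R(z)\in\K[3\psi]$;\\
\textup{(iv)} if $R(z)\notin\K$ then $\Re m_A(z)\leq\Re m_B(z)$.\\
Then $R(z)\in\K$ for all $z\in\S[\psi/2]$.
\end{LMA}
\begin{proof}
Suppose that $R(z_0)\notin\K$ for some $z_0\in\S[\psi/2]$. Replacing $T_j$
by $T_j|z_0|^j$, we may assume that $|z_0|=1$. We reach a contradiction by
proving
\begin{equation}\label{goal}
|\arg(B(z_0)/A(z_0))|\leq\psi/2.
\end{equation}
We first choose a small absolute constant $\eps$, and then take $c_0$ small
in terms of $\eps$. Thus $\sigma:=\eps/\psi\geq\eps s/c_0$ is as large a
multiple of $s$ as we wish. The letter $C$ and the implied constants denote
absolute constants, independent of these choices.

\emph{Step 1: concentration.} For real $h$ let
$$\mu_P(h):=\Re m_P(e^h)=\frac{d}{dh}\log|P(e^h)|,\qquad
\nu_P:=\min\{\mu_P,d-\mu_P\}.$$
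By (iii) and Proposition \ref{classic}(a), applied to $\log R(e^\zeta)$,
\begin{equation}\label{seven}
|m_A(e^h)-m_B(e^h)|\leq7.
\end{equation}
By (i) and the open mapping theorem, each of $m_P$ and $d-m_P$ is constant
or nowhere zero. The same proposition, applied to their logarithms, gives
$|\mu_P'|\leq4\nu_P/\cos2\psi\leq5\nu_P$. Hence, for $|t|\leq2$,
\begin{equation}\label{slow}
\nu_P(h+t)\leq C\nu_P(h),\qquad
\log\frac{|P(e^{h+t})|}{|P(e^h)|}=t\mu_P(h)+O(t^2\nu_P(h)).
\end{equation}
Let $\EE_{P,h}$ be expectation for the random variable $X$ with probability
generating function $P^+(e^hx)/P^+(e^h)$. By (ii), $P^+(e^{h+t})$ is at
most both $|P(e^{h+t+\eta})|$ and $e^{d\eta}|P(e^{h+t-\eta})|$. Use the
first bound if $\mu_P(h)\leq d/2$, and the second otherwise. Since
$P^+(e^h)\geq|P(e^h)|$ and $\eta=O(\psi^2)$, \eqref{slow} gives
\begin{equation}\label{mgf}
\EE_{P,h}\,e^{t(X-\mu_P(h))}\leq\exp\bigl(C\nu_P(h)(t^2+\psi^2)\bigr)
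\qquad(|t|\leq1).
\end{equation}
Likewise, $P^+(1)/|P(z_0)|$ is at most both $|P(e^\eta)/P(e^{-\eta})|$ and
$e^{2d\eta}|P(e^{-\eta})/P(e^\eta)|$, so that
\begin{equation}\label{loss}
P^+(1)\leq\exp\bigl(C\psi^2\nu_P(0)\bigr)\,|P(z_0)|.
\end{equation}

\emph{Step 2: the case in which the bends are remote.} Suppose that the
width exceeds $s$ and that $\nu_A(0)\geq\sigma^2$. The depth is then at
most $s^2$, so $I:=\{j:\ s^2<j<d-s^2\}$ contains no bend. By \eqref{seven},
$\nu_P(0)\geq\sigma^2/2\geq2s^2$ for both choices of $P$. Thus
$|j-\mu_P(0)|\geq\nu_P(0)/2$ for $j\notin I$. Apply Markov's inequality to
\eqref{mgf}, with $|t|$ a small absolute constant, and then use
\eqref{loss}. The terms of $P(z_0)$ with $j\notin I$ have total modulus at
most $2e^{-\sigma^2/C}|P(z_0)|$. In particular $u_j\neq0$ for some
$j\in I$, so there is a $\rho>0$ with $u_{j+1}=\rho u_j$ throughout $I$.
Therefore
$$B(z_0)/A(z_0)=\rho\bigl(1+O(e^{-\sigma^2/C})\bigr).$$
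Since $\psi=\eps/\sigma$, this gives \eqref{goal} for large $\sigma$.

\emph{Step 3: the remaining cases.} Now for each $|h|\leq1$ there is an
integer $j_0\in[0,d]$ such that
\begin{equation}\label{conc}
\EE_{P,h}\,e^{|X-j_0|/\sigma}\leq C\qquad(P=A,B).
\end{equation}
This is trivial if the width is at most $s$. If $\nu_A(0)<\sigma^2$, it
follows from \eqref{seven}, \eqref{slow} and \eqref{mgf}, with
$j_0=\lfloor\mu_A(h)\rfloor$ and $t=\pm1/\sigma$.

Log-concavity gives $u_{j+1}u_l\geq u_ju_{l+1}$ for $j<l$. Consequently
$\omega_j:=\Pr_{B,h}(X\leq j)-\Pr_{A,h}(X\leq j)\geq0$. For any function
$\Psi$, summation by parts gives
\begin{equation}\label{parts}
\EE_{A,h}\Psi(X)-\EE_{B,h}\Psi(X)=\sum_j\omega_j(\Psi(j+1)-\Psi(j)).
\end{equation}
For all real $h$ put
$$\Omega(h):=\sum_j\omega_j=\EE_{A,h}X-\EE_{B,h}X,\qquad
\Omega^*(h):=\max_{|t|\leq1/\sigma}\Omega(h+t).$$
Let $|h|\leq1$. By \eqref{conc}, $\Omega(h)\leq C\sigma$. Take
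$\Psi(j)=e^{t(j-j_0)}$ with $t=\pm1/\sigma$. The two expectations in
\eqref{parts} are at most $C$, and their logarithms differ by
$\int_h^{h+t}\Omega$. So they differ by at most $C\Omega^*(h)/\sigma$.
Using both signs of $t$, we obtain
\begin{equation}\label{tail}
\sum_j\omega_je^{|j-j_0|/\sigma}\leq C\Omega^*(h).
\end{equation}

Let $z\in\S[\psi/2]$ have modulus $e^h$, and put
$\vartheta_j:=\phi_j-\phi_{j_0}+(j-j_0)\arg z$. Then $\vartheta_{j_0}=0$
and $|\vartheta_{j+1}-\vartheta_j|\leq2\psi$. By \eqref{conc},
$$a_P:=\EE_{P,h}e^{i\vartheta_X}=1+O(\eps),\qquad
b_P:=\EE_{P,h}(X-j_0)e^{i\vartheta_X}=O(\sigma).$$
The increments of $(j-j_0)e^{i\vartheta_j}$ are
$1+O(\eps e^{|j-j_0|/\sigma})$. Hence \eqref{parts} and \eqref{tail} give
\begin{equation}\label{adiff}
|a_A-a_B|\leq2\psi\,\Omega(h),\qquad b_A-b_B=\Omega(h)+O(\eps\Omega^*(h)).
\end{equation}
Since $m_P(z)=j_0+b_P/a_P$, it follows that
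\begin{equation}\label{compare}
\begin{split}
m_A(z)-m_B(z)&=\frac{b_A-b_B}{a_A}+\frac{b_B(a_B-a_A)}{a_Aa_B}\\
&=\Omega(h)+O(\eps\Omega^*(h)).
\end{split}
\end{equation}

First take $z=e^h$. For small $\eps$, \eqref{seven} and \eqref{compare}
give $\Omega(h)\leq7+\Omega^*(h)/2$ for all $|h|\leq1$. Iterating,
$$\Omega^*(0)\leq14+2^{1-\lfloor\sigma\rfloor}C\sigma=O(1).$$
Now take $z=z_0$. By (iv) and \eqref{compare}, $\Omega(0)=O(\eps)$. As
$B(z_0)/A(z_0)$ is a positive multiple of $a_B/a_A$, its argument is
$O(\eps\psi)$ by \eqref{adiff}. For small $\eps$ this proves \eqref{goal}.
\end{proof}

Consider next the fugacities \eqref{quad}. For $y=re^{i\gamma}$,
$$\Im\bigl(y(u_1+u_2y)\overline{Q(y)}\bigr)=r\sin\gamma\,
\Bigl(u_0u_1+2u_0u_2r\cos\gamma+\frac{1+\kappa}2u_1u_2r^2\Bigr),$$
which is positive for $0<\gamma<\pi-\alpha$. So $Q$ has no zero in
$\S[\pi-\alpha]$, and $\chi(y):=\arg(yL(y))$ is bounded and harmonic there,
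with the same sign as $\arg y$. Along a ray, $\chi$ tends to $\gamma$ at
the origin and to $0$ at infinity. With Proposition \ref{classic}(b), this
shows that on $[0,\pi-\alpha)$,
\begin{equation}\label{M}
M\text{ is convex},\qquad M(0)=0,\qquad\gamma\leq M(\gamma)<\pi.
\end{equation}

\begin{LMA}\label{quadratic}
Assume \eqref{quad}, with $n:=\Delta-1$ finite. Let $0<\theta\leq\psi$
satisfy $\psi+\theta<\pi-\alpha$ and $M(\psi+\theta)\leq2\psi$. Put
$t_j:=T_j/\binom nj$ for $j\leq2$, where $T_j=0$ for $j>d$. Suppose that
$t_0\neq0$ and
\begin{equation}\label{twoport}
(t_1+t_2x)\overline{(t_0+t_1x)}\in\K\quad\text{for all }x\in\K.
\end{equation}
Then $R(z)\in\K$ whenever $z\in\S[\theta]$ and $A(z)\neq0$.
\end{LMA}
\begin{proof}
Let $p(x_1,x_2):=t_0+t_1(x_1+x_2)+t_2x_1x_2$. By \eqref{twoport},
$t_1/t_0\in\K$, so $t_0+t_1x\neq0$ for $x\in\K$. Thus \eqref{twoport} shows
that $p\neq0$ on $\S[\psi]\times\S[\pi-\psi]$, and by symmetry on
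$\S[\pi-\psi]\times\S[\psi]$. Proposition \ref{classic}(c), applied to
$1/p(e^{\zeta_1},e^{\zeta_2})$, shows that $p\neq0$ whenever
\begin{equation}\label{octagon}
x_1,x_2\in\S[\pi-\psi]\quad\text{and}\quad|\arg x_1|+|\arg x_2|<\pi.
\end{equation}

Next, $zL(zx)\in\K$ for $z\in\S[\theta]$ and $x\in\K$. To see this, we may
assume that $x\neq0$ and $\gamma:=\arg(zx)\geq0$. By \eqref{M},
$$-\psi\leq\chi(zx)-\arg x\leq
\frac{2\psi\gamma}{\psi+\theta}-\gamma+\theta\leq\psi,$$
and $\chi(zx)-\arg x$ is an argument of $zL(zx)$.

Let $z\in\S[\theta]$ and $w\in\S[\pi-\psi]$. By the last paragraph, the
quadratic $U(x):=Q(nzx)+wz(u_1+u_2nzx)$ has no zero in $\K$. Hence
$U(x)=U(0)(1+x_1x)(1+x_2x)$ with $x_1,x_2\in\S[\pi-\psi]$. Comparing
coefficients,
$$A(z)+wzB(z)=U(0)\,p(x_1,x_2).$$
If \eqref{octagon} always holds, then $R(z)\neq-1/w$ for every $w$, and we
are done. It holds for $z=w=1$, since then $U$ has positive coefficients.
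If it ever fails, then by connectedness $|\arg x_1|+|\arg x_2|=\pi$ for
some $(z,w)$. Then $x_1x_2$ or $x_1/x_2$ is a negative real number.

The numbers $y_j:=-nz/x_j$ are the zeros of $Q(y)+wz(u_1+u_2y)$. If
$x_1x_2<0$, then $u_0+wzu_1=-rz^2$ for some $r>0$. This gives
$-u_1w=u_0/z+rz\in\K$, which is false. If $x_1/x_2<0$, substitute
$y_2=-ry_1$, with $r>0$, in the relation
$$u_2y_1y_2+u_1(y_1+y_2)=\frac{2(u_0u_2-u_1^2)}{(1-\kappa)u_2}\leq0.$$
The result is a real quadratic equation for $y_1$ with nonnegative
discriminant. So one of the $y_j$ is positive, and $y_j/(nz)$ is a zero of
$U$ in $\K$. This is also false.
\end{proof}

Finally, for an interval the size is controlled by the zeros of the key.

\begin{LMA}\label{keyzero}
There is an absolute constant $C_0$ such that, if the indicator of
$[f,g]\subseteq[0,D]$ has size $s\geq C_0$, then its key has a zero in
$\S[C_0/s]$.
\end{LMA}
\begin{proof}
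Reversing the sequence if necessary, we may assume that the depth is
$b=\min\{g,D-g\}$. Let $k=g-f$. Up to a nonvanishing factor, the key at
$y=ge^{-\zeta/s}/(D-g)$ equals
$$\Phi(\zeta):=\frac1s\sum_{j=0}^kc_je^{j\zeta/s},\qquad
c_j:=\prod_{l=1}^j\frac{1-(l-1)/g}{1+l/(D-g)}.$$
If the lemma is false, there is a sequence of examples with $s\to\infty$ in
which $\Phi$ is eventually nonvanishing on each compact set. Pass to a
subsequence along which
$$k/s\to\ell\in[1,\infty],\qquad
\frac{s^2}2\Bigl(\frac1g+\frac1{D-g}\Bigr)\to a\in[0,1],$$
and either $s=k$ always or $s^2=b$ always. In the first case $\ell=1$. In
the second, $a\geq1/2$ and $c_j/c_{j-1}\leq(1+(j-1)/s^2)^{-1}$, so that
$c_j=O_r(e^{-rj/s})$ for each fixed $r$ and all large $s$. In both cases
$c_j\to e^{-ax^2}$ when $j/s\to x$. By dominated convergence, $\Phi$ tends
locally uniformly to $\int_0^\ell e^{\zeta x-ax^2}dx$.

This entire function has finite order and is asymptotic to $1/|\zeta|$ as
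$\zeta\to-\infty$. It is therefore not the exponential of a polynomial, and
by Hadamard's Factorization Theorem it has a zero. This contradicts
Hurwitz's Theorem.
\end{proof}

\section{Results.}

We can now state the general theorem. The constant $c_0$ is that of Lemma
\ref{analytic}.

\begin{THM}\label{main}
Fix $0<\psi<\pi/2$. Suppose that each vertex $v$ is given an angle
$0<\theta_v\leq\psi$ and satisfies one of the following conditions.\\
\textup{(a)} The key $\Gamma_v$ is $\S[\pi-\alpha_v]$--nonvanishing for
some $0\leq\alpha_v<\pi/2$, and $\sin\theta_v\leq\cos\alpha_v\sin\psi$.\\
\textup{(b)} The sequence $\u^{(v)}$ is log-concave of size at most
$c_0/\psi$, and $\theta_v=\psi/2$.\\
\textup{(c)} The sequence $\u^{(v)}$ satisfies \eqref{quad} with
$\Delta=D(v)\geq3$, and the corresponding $\alpha$ and $M$ satisfy
$\psi+\theta_v<\pi-\alpha$ and $M(\psi+\theta_v)\leq2\psi$.\\
Then either $F\equiv0$, or $F(\z)\neq0$ whenever $z_v\in\S[\theta_v]$ for
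all $v\in V$.
\end{THM}

The induction requires objects more general than graphs. A \emph{gate} is a
complex function of finitely many $\{0,1\}$--valued variables, called its
\emph{ports}. We write $[a_0,\ldots,a_D]$ for the gate with $D$ ports whose
value is $a_j$ when exactly $j$ ports equal $1$. A \emph{network} is a
finite collection of gates in which some disjoint pairs of ports are joined
by \emph{wires}. The other ports are \emph{free}. For an assignment $\xi$
to the free ports, the \emph{value} $Z(\xi)$ is the sum, over all
$\{0,1\}$--assignments to the wires, of the product of the gates.

We allow three kinds of gate.
\begin{itemize}
\item A \emph{small gate} has no zero values, and is either $[a_0,a_1]$
with $a_1\bar a_0\in\K$, or $[a_0,a_1,a_2]$ satisfying \eqref{cone}.
\item A \emph{switch} has four ports and value
$\frac12(\delta_{\xi_0\xi_2}\delta_{\xi_1\xi_3}
+\delta_{\xi_0\xi_3}\delta_{\xi_1\xi_2})$.
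\item A \emph{vertex gate} is $[u_0,u_1z,\ldots,u_Dz^D]$, where
$(\u,\theta)$ satisfies (b) or (c) of Theorem \ref{main} and
$z\in\S[\theta]$.
\end{itemize}
A network of such gates is \emph{proper} if every wire has an end at a
small gate. An assignment $\xi$ is \emph{feasible} if, for each gate
separately, the values on its free ports extend to a point at which that
gate is nonzero.

Attaching a switch to two free ports averages the value over their
transposition. Given $n$ free ports, do this for every pair in turn, and
repeat. One round applies a random permutation whose support contains the
identity and all transpositions, so the product of many rounds tends to the
uniform distribution. In this way the symmetrization of the value in these
$n$ ports is a limit of values of networks. We call this
\emph{symmetrizing by switches}.

\begin{PROP}\label{network}
In every proper network:\\
\textup{(1)} $Z(\xi)\neq0$ if and only if $\xi$ is feasible;\\
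\textup{(2)} $Z(\xi')\overline{Z(\xi)}\in\K$ whenever $\xi$ and $\xi'$
differ at exactly one port.
\end{PROP}
\begin{proof}
We use lexicographic induction on the numbers of vertex gates, switches and
wires, in that order.

For (1), it is clear that $Z(\xi)=0$ when $\xi$ is infeasible, and the
converse is clear if there are no wires. Otherwise cut a wire. Then
$Z(\xi)=Z_{00}+Z_{11}$, where the subscripts are the values of the two new
free ports. One of these ports is on a small gate and has no effect on
feasibility. If $Z_{00}$ and $Z_{11}$ are both nonzero, then by induction
so is $Z_{10}$. Thus in every case
\begin{equation}\label{wire}
Z_{11}\overline{Z_{00}}\in\K[2\psi].
\end{equation}
If $\xi$ is feasible then at least one of the two terms is nonzero. Since
$2\psi<\pi$, so is their sum.

For (2), we may assume that $\xi$ and $\xi'$ are feasible. Call the port at
which they differ port $0$, and let it be $0$ in $\xi$ and $1$ in $\xi'$.
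Call a network \emph{earlier} if it has fewer vertex gates than ours, or
equally many and fewer switches. Then (2) holds for earlier networks even
if they are improper and contain limits of small gates. Indeed, we may
insert $[1,\delta,1]$ in every wire, approximate the limiting gates, and
let $\delta\downarrow0$.

\emph{Port $0$ is on a small gate.} If this gate has no wire, (2) follows
from the definition. Otherwise delete the gate, and use induction and
\eqref{cone}.

\emph{Port $0$ is on a switch.} By the symmetries of the switch, we may
take it to be the port $\xi_0$. Fix all other free ports by attaching gates
$[1,0]$ or $[0,1]$, and then delete the switch. This leaves an earlier
network with values $T_{\xi_1\xi_2\xi_3}$, and
$$Z(\xi)=T_{000}+\tfrac12(T_{101}+T_{110}),\qquad
Z(\xi')=T_{111}+\tfrac12(T_{010}+T_{001}).$$
By (2) for this network, $T_{010}\overline{T_{110}}$ and
$T_{001}\overline{T_{101}}$ lie in $\K$. Joining its first port to its
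third or its second through the gate $[1,0,t]$, with $t>0$, shows that
$$(T_{010}+tT_{111})\overline{(T_{000}+tT_{101})}\quad\text{and}\quad
(T_{001}+tT_{111})\overline{(T_{000}+tT_{110})}$$
lie in $\K$. Lemma \ref{switch} now gives (2).

\emph{Port $0$ is on a vertex gate.} Suppose that this gate has $d$ wired
ports, and that $l$ of its free ports equal $1$ in $\xi$. The case $d=0$ is
trivial. Delete the gate, keeping the remaining free ports as in $\xi$.
This leaves a function $T(\tau)$ of $d$ new free ports. They all lie on
small gates, so $T$ is nowhere zero. Let $T_j$ be the sum of $T(\tau)$ over
the $\tau$ with $j$ ones. Define $A,B,R$ by \eqref{ABR}, using the sequence
$(u_l,\ldots,u_{l+d+1})$. Then $Z(\xi)=z^lA(z)$ and
$Z(\xi')=z^{l+1}B(z)$. These are nonzero for every $z\in\S[\theta]$, by
(1). We must prove that $R(z)\in\K$.

Suppose first that the gate satisfies (c), and let $n=D-1$. Adjoin $n-d$
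gates $[1,0]$ to the network for $T$, and symmetrize the resulting $n$
ports by switches. The networks involved are earlier, and their values tend
to $[t_0,\ldots,t_n]$ with $t_j=T_j/\binom nj$. Attach $[1,x]$ to one port,
where $x\in\K$, and set $n-2$ other ports to $0$. Then (2) gives
\eqref{twoport}, and $t_0=T(0,\ldots,0)\neq0$. If $l=0$, Lemma
\ref{quadratic} applies. If $l=1$, then $1/R(z)=u_1/(u_2z)+T_1/T_0\in\K$.
For $l\geq2$ the assignment $\xi'$ is infeasible.

Suppose now that the gate satisfies (b). We verify the hypotheses of Lemma
\ref{analytic}. Passing to consecutive terms of a sequence does not
increase its size. Symmetrize $T$ by switches, placing $[1,\delta,1]$ on
each new wire and on each of the $d$ final ports. This gives proper earlier
networks whose values are nowhere zero. Their arguments at the assignments
$1^j0^{d-j}$ can be chosen to change by at most $\psi$ from one $j$ to the
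next. The values tend to $T_j/\binom dj$, so along a subsequence the
arguments tend to suitable numbers $\phi_j$.

Cut the wire at one of the $d$ wired ports. Let $Z_{j\tau}$ be the value
when that port and port $0$ have sum $j$, and the other end of the wire has
value $\tau$. Then
$$Z(\xi)=Z_{00}+Z_{11},\qquad Z(\xi')=Z_{10}+Z_{21}.$$
The support of $\u$ is an interval meeting both $[l,l+d]$ and
$[l+1,l+d+1]$, so it meets $[l+1,l+d]$. Hence $Z_{10},Z_{11}\neq0$. By
induction,
\begin{equation}\label{path}
Z_{10}\overline{Z_{00}},\quad Z_{10}\overline{Z_{11}},\quad
Z_{21}\overline{Z_{11}}\quad\text{lie in }\K.
\end{equation}
So these four values lie in a sector of opening $3\psi$, which proves
(iii). Put $p=Z_{11}/Z(\xi)$ and $q=Z_{21}/Z(\xi')$. Summing $p$ over the
$d$ wires gives $m_A(z)$, and summing $q$ gives $m_B(z)$. By \eqref{wire},
all of $p,1-p,q,1-q$ lie in $\K[2\psi]$, which proves (i). Also
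\eqref{wire} gives
$$|Z_{00}+Z_{11}|\geq\max\bigl\{|Z_{00}|+e^{-\eta}|Z_{11}|,\
e^{-\eta}|Z_{00}|+|Z_{11}|\bigr\}.$$
Cutting all $d$ wires in succession, and using the corresponding inequality
at each step, proves (ii).

For (iv), suppose that $\psi<\arg R(z)\leq3\psi$; the other case is
conjugate. Divide \eqref{path} by $Z(\xi')\overline{Z(\xi)}$. We find that
$(1-q)(1-\bar p)$, $(1-q)\bar p$ and $q\bar p$ have nonpositive imaginary
parts, the second being strictly negative. Write $p=x+iy$, $q=x'+iy'$ and
$J=\Im(q\bar p)$. Then $y>-J\geq0$ and $y'-y-J\geq0$. Since $0\leq x\leq1$,
$$y(x'-x)=-(1-x)J+x(y'-y-J)\geq0.$$
Thus $\Re p\leq\Re q$ for every wire, and (iv) follows by summation. Lemma
\ref{analytic} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put the gate $[u^{(v)}_0,u^{(v)}_1z_v,\ldots]$, with $D(v)$ ports, at each
vertex $v$, and the gate $[1,0,\lambda_e]$ on each edge $e$. Wire them
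according to $G$, and set the unused ports to $0$. The value of this
network is $F(\z)$.

Let $v$ satisfy (a). Up to a positive constant, $\Gamma_v$ is a product of
factors $y$, factors $1+ry$ with $r\geq0$, and factors $1+2\rho ry+r^2y^2$
with $r>0$ and $\cos\alpha_v\leq\rho\leq1$. We include enough factors
$1+0y$ to make the formal degree $D(v)$. Associate to these factors the
gates
$$[0,z_v],\qquad[1,rz_v],\qquad[1,\rho rz_v,r^2z_v^2].$$
Up to the same constant, the product of these gates, summed over
assignments with $j$ ones, is $\binom{D(v)}ju^{(v)}_jz_v^j$. Its
symmetrization is therefore the gate at $v$.

Approximate this symmetrization by switches, and replace the one-port gates
by $[\delta,z_v]$ and $[1,(r+\delta)z_v]$. Do this at every vertex of type
(a). Replace the edge gates by $[1,\delta,\lambda_e]$, and insert
$[1,\delta,1]$ in every wire. By Lemma \ref{binary}, the resulting network
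is proper whenever all $z_v\in\S[\theta_v]$. Feasibility does not depend on
$\z$. So, by Proposition \ref{network}(1), the value is a polynomial in
$\z$ that is identically zero or nonvanishing on $\prod_v\S[\theta_v]$. A
sequence of these polynomials, of bounded degrees, tends to a positive
multiple of $F$. Hurwitz's Theorem finishes the proof.
\end{proof}

Using (a) at every vertex and letting $\psi\uparrow\pi/2$ recovers Theorem
\ref{wagner}.

\begin{proof}[Proof of Theorem \ref{range}]
Theorem \ref{main}(b), with $\psi=c_0/s$, gives the angle $c_0/(2s)$ in
part (a). In part (b), Lemma \ref{keyzero} shows that every size is at most
$\max\{C_0,C_0/\beta\}\leq\pi C_0/\beta$, so part (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\Delta$ be finite, and let $\gamma$ satisfy $2\gamma>M(\gamma)$. By
\eqref{M}, Theorem \ref{main}(c) applies with $D\equiv\Delta$,
$\psi=M(\gamma)/2$ and $\theta_v=\gamma-\psi$. Taking the supremum over
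$\gamma$ proves that $F$ is $\S[\Theta/2]$--nonvanishing. For
$\Delta=\infty$, apply this with finite degree bounds tending to infinity.
On each fixed ray $\chi$ converges uniformly as $\kappa\to0$, so
$M(\gamma)$ converges, and the conclusion follows.

For optimality, fix $\Theta<\Theta'<\pi$. Given positive numbers
$\lambda_m$, define rational functions of $t$ by
\begin{equation}\label{tree}
y_0=\lambda_0tu_1/u_0,\qquad y_{m+1}=\lambda_{m+1}tL(y_m).
\end{equation}
At $t=e^{i\Theta'}$ they have the arguments $\gamma_0=\Theta'$ and
$\gamma_{m+1}=\Theta'+\chi(y_m)-\gamma_m$, as long as
$0<\gamma_m<\pi-\alpha$. Let $\delta=(\Theta'-\Theta)/2$. Choose each
$\lambda_m$, which controls $|y_m|$, so that
$\chi(y_m)\geq M(\gamma_m)-\delta$. Then
$\gamma_{m+1}\geq\gamma_m+\delta$, so eventually $\gamma_m\geq\pi-\alpha$.

Now keep the $\lambda_m$ fixed, and move $t$ along the unit circle from $1$
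to $e^{i\Theta'}$. By continuity there is a first point $t_0$ at which some
$y_l$ has argument $\pm(\pi-\alpha)$. Take the least such $l$.

Suppose that $n=\Delta-1$ is finite. Let $G_0$ be a single vertex, and form
$G_{m+1}$ by joining a new root to the roots of $n$ copies of $G_m$, by
edges of weight $\lambda_m/n$. Let $N_m(t)$ be the polynomial of $G_m$, and
let $N_m^*(t)$ be the same sum with $u_j$ replaced by $u_{j+1}$ at the
root. By induction, $y_m=\lambda_mtN_m^*/N_m$ and
$$N_{m+1}=N_m^nQ(y_m),\qquad N_{m+1}^*=N_m^n(u_1+u_2y_m).$$
Join a new root to $\Delta$ copies of $G_l$ by edges of weight
$\lambda\lambda_l$. The polynomial of this tree is
$N_l^\Delta\Gamma(\lambda y_l)$, where $\Gamma$ is the key. It vanishes at
$t_0$ for a suitable $\lambda>0$.

If $\Delta=\infty$, rescale $\lambda_l$ so that $Q(y_l(t_0))=0$. Build the
trees with unit edge weights, using $\lfloor n\lambda_m\rfloor$ copies of
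$G_m$ at step $m$, and evaluate their polynomials at $t/n$. As
$n\to\infty$, the recursion for $\lambda_mtN_m^*/N_m$ tends to \eqref{tree}
with $\kappa=0$. Hence $N_{l+1}/N_l^{\lfloor n\lambda_l\rfloor}$ tends to
$Q(y_l(t))$ uniformly near $t_0$. This rational function is positive for
$t>0$, so it is not identically zero. By Hurwitz's Theorem, $N_{l+1}$ has
zeros whose arguments tend to $\arg t_0\leq\Theta'$.

In both cases, letting $\Theta'\downarrow\Theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ruelle}]
Apply Theorem \ref{exact} with $u_0=u_1=u_2=1$ and $\kappa=0$, so that
$\alpha=\pi/4$. The cubic equation says that
$y_*\approx-0.42135+0.65258i$ is a critical point of $y/L(y)$, and it gives
$y_*L(y_*)=-1/(1+y_*)$. Thus
$$\gamma_*:=\arg y_*\approx122.85^\circ<135^\circ,\qquad
\chi_*:=\chi(y_*)\approx131.56^\circ.$$
At $y_*$, the radial derivative of $\chi$ is $0$ and its angular derivative
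is $2$.

On the ray $y=re^{i\gamma_*}$, the function
$r^{-1}\Im(e^{-i\chi_*}y(1+y)\overline{Q(y)})$ is a positive function times
$\sin(\chi(y)-\chi_*)$. It is a cubic in $r$ with a double zero at $|y_*|$.
Its constant term $\sin(\gamma_*-\chi_*)$ and its leading coefficient
$-\frac12\sin\chi_*$ are both negative. So its third zero is negative, and
it is nonpositive for $r>0$. Hence $M(\gamma_*)=\chi_*$.

The concave function $2\gamma-M(\gamma)$ lies below
$2\gamma-\chi(|y_*|e^{i\gamma})$. They agree at $\gamma_*$, where the
latter has derivative zero. So the former is maximal at $\gamma_*$, and
$\Theta=2\gamma_*-\chi_*=\arg(-y_*^2(1+y_*))$.
\end{proof}

\section{Limitations.}

For general log-concave fugacities, the zero-free sector of the key does
not control that of $F$ once its half-angle falls below $\pi/2$. So Theorem
\ref{range}(a) needs some further parameter, such as the size.

\begin{PROP}\label{counter}
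For each $0<\delta<\pi/4$ there is a one-vertex graph with positive
log-concave fugacities whose key is $\S[(\pi-\delta)/2]$--nonvanishing,
but for which $N$ has a zero in $\S[2\delta]$.
\end{PROP}
\begin{proof}
Take $n$ loops of weight $1$, with $n$ large and even. Put $D=2n$,
$\eps=1/(8D)$, $\omega=\pi-\delta$ and
$$u_j=\binom Dj\bigl(1-\eps\cos\omega(j-n)\bigr).$$
This sequence is log-concave, since $(1+1/D)(1-\eps)^2\geq(1+\eps)^2$. We
use twice the fact that the coefficientwise product of two polynomials with
only negative zeros again has only negative zeros; see Proposition 11(a) of
\cite{W1}.

First, $P(y)=\sum_j\binom Dj^2y^j$ has only negative zeros, so
$|P(e^{\pm i\omega}y)|\leq|P(y)|$ on $\S[\omega/2]$. There the key differs
from $P(y)$ by at most $\eps|P(y)|$, and so it does not vanish.

Second, let $w(\varphi)=\sum_j\binom nj\binom{2n}{2j}\cos((j-n/2)\varphi)$.
Then
$$e^{-in\varphi/2}N(e^{i\varphi})=
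w(\varphi)-\frac\eps2\bigl(w(\varphi+2\delta)+w(\varphi-2\delta)\bigr).$$
The polynomial $\sum_j\binom nj\binom{2n}{2j}t^j$ has only negative zeros,
so its coefficients are proportional to the distribution of a sum of
independent Bernoulli variables. By Stirling's formula the variance is at
least $an$, for an absolute constant $a>0$. Hence
$|w(\varphi)|\leq w(0)e^{-an(1-\cos\varphi)}$. For large $n$, the displayed
real function is positive at $\varphi=0$ and negative at $\varphi=2\delta$.
\end{proof}

We have not determined the best constant in Theorem \ref{range}, nor the
exact angle for $b$--matchings with $b\geq3$. It is natural to ask whether
trees remain extremal there; our proof of Lemma \ref{quadratic} depends on
$U$ having only two zeros. The disc statements in parts (b) and (c) of
Wagner's Theorem 17 are not addressed here.

\end{document}
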